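\documentclass[11pt]{amsart}

\usepackage{amsmath, amssymb, amsfonts, tikz, hyperref, url, geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathcal{F}}
\renewcommand{\a}{\mathfrak{a}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sds}{\operatorname{sds}}
\newcommand{\T}{\mathsf{T}}

\begin{document}
\title[Arithmetic of triangle decompositions]{Arithmetic of triangle decompositions and defining sets of Steiner triple systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine asymptotically the smallest number of blocks that can define a Steiner triple system. Every defining set of a system of order $v\geq7$ contains more than a quarter of the blocks, and for every admissible $v$ some system has a defining set with $v^2/24+O(v)$ blocks. Recently, Bean settled the corresponding problem for Latin squares. Our lower bound comes from a divisibility theorem: if a graph has $n$ vertices and $3j$ edges, and $j$ exceeds $\tau(n)=\lfloor((n-1)^2+4)/8\rfloor$, then the number of its triangle decompositions is divisible by $2^{\lceil (j-\tau(n))/2\rceil}$. The threshold is exact for every $n$. The proof involves a divisibility condition modeled on one used by Gao and Gu for weighted Catalan numbers, and it extends to directed graphs. We also deduce that the number of Steiner triple systems on $v$ labeled points is divisible by a power of $2$ whose exponent is quadratic in $v$.
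\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}
Steiner triple systems are among the oldest objects of design theory. A \textit{Steiner triple system} of order $v$ is a family of $3$-element subsets of a $v$-element set, called \textit{blocks}, such that each pair of points lies in exactly one block. Such a system has $v(v-1)/6$ blocks, and one exists precisely when $v\equiv1,3\pmod 6$ (see \cite{lindner2009design}). We call these orders \textit{admissible}. This paper asks how many blocks are needed to determine a system, and approaches the question through divisibility by powers of $2$.

It is convenient to replace the set of all pairs by the edge set of an arbitrary simple graph $G$. A \textit{triangle decomposition} of $G$ is an unordered family of triangles of $G$ that contains each edge exactly once. Figure~\ref{fig:octahedron} shows an example.
\begin{figure}[h!]
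\centering
\begin{tikzpicture}[scale=0.95]
\coordinate (A) at (90:2);
\coordinate (B) at (210:2);
\coordinate (C) at (330:2);
\coordinate (P) at (270:0.5);
\coordinate (Q) at (30:0.5);
\coordinate (R) at (150:0.5);
\filldraw[fill=gray!35] (P)--(Q)--(R)--cycle;
\filldraw[fill=gray!35] (A)--(B)--(R)--cycle;
\filldraw[fill=gray!35] (B)--(C)--(P)--cycle;
\filldraw[fill=gray!35] (C)--(A)--(Q)--cycle;
\foreach \x in {A,B,C,P,Q,R} \fill (\x) circle (2pt);
\end{tikzpicture}
\caption{A triangle decomposition of the octahedron. The only other one consists of the three white faces and the outer triangle.}
\label{fig:octahedron}
\end{figure}
\begin{definition}
For a graph $G$, let $D(G)$ be the number of triangle decompositions of $G$.
\end{definition}
All of these numbers can be read from a single cubic polynomial. Let $\Theta=(\theta_{ab})$ be the symmetric $n\times n$ matrix with zero diagonal whose entries above the diagonal are independent variables, and put
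\[\omega_n=\omega_n(\Theta)=\sum_{a<b<c}\theta_{ab}\theta_{bc}\theta_{ca}=\tfrac16\tr\Theta^3.\]
Expanding a power of $\omega_n$ gives the following formula.
\begin{proposition}\label{prop:genfunc}
If $G$ has vertex set $\{1,\dotsc,n\}$ and $3j$ edges, then $D(G)$ is the coefficient of $\prod_{ab\in E(G)}\theta_{ab}$ in $\omega_n^j/j!$.
\end{proposition}
Several classical counts are special cases. The number of Steiner triple systems on $v$ labeled points is $D(K_v)$, which equals $30$ for $v=7$ and $840$ for $v=9$. The number of Latin squares of order $n$ is $D(K_{n,n,n})$. If $S$ is a family of triples, no two of which share a pair, and $G$ is the graph of the pairs that $S$ leaves uncovered, then $D(G)$ counts the Steiner triple systems containing $S$.

A set of blocks of a Steiner triple system is a \textit{defining set} if no other system on the same points contains it. Defining sets of designs were introduced by Gray \cite{gray1990minimum}, and \cite{donovan2003defining} surveys the subject. Let $\sds(v)$ be the smallest size of a defining set, taken over all systems of order $v$. Exact values are known for small orders, but the general lower bounds that we know from the literature are only linear in $v$.

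The parallel problem for Latin squares is better understood. Nelder, Mahmoodian, and Bate and van Rees conjectured that at least $\lfloor n^2/4\rfloor$ entries are needed to determine a Latin square of order $n$ (see \cite{hatami2018teaching} for the history). Cavenagh and Ramadurai \cite{cavenagh2016distances} proved a bound of order $n^{3/2}$, and Hatami and Qian \cite{hatami2018teaching} obtained $n^2/10^4$ for large $n$ from theorems on decompositions of dense graphs. Bean recently proved the conjecture by a parity argument.
\begin{theorem}[\cite{bean2026counting}]\label{thm:bean}
A partial Latin square of order $n$ with fewer than $\lfloor n^2/4\rfloor$ filled cells has an even number of completions.
\end{theorem}
This is the earlier result closest to ours. A Steiner triple system can be written as a Latin square, but a second completion of a partial square need not come from a triple system, so Theorem~\ref{thm:bean} does not bound $\sds(v)$. The method of Hatami and Qian can be expected to give a quadratic lower bound on $\sds(v)$ with a small constant.

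Here we find the correct constant, by showing that
\[\frac{(v-3)(v+5)}{24}\leq\sds(v)\leq\frac{(v-3)(v+5)}{24}+v-2\]
for every admissible $v\geq7$. The lower bound rests on our main theorem, proved in Section~\ref{sec:thm}, which gives a power of $2$ dividing $D(G)$ for every sufficiently dense graph and determines exactly how many edges a graph with $D(G)$ odd can have. Section~\ref{sec:directed} carries the method over to directed graphs. Section~\ref{sec:defining} contains the applications to triple systems and some open questions. None of the proofs depends on Theorem~\ref{thm:bean}.

\section{The main theorem}\label{sec:thm}

\begin{theorem}\label{thm:main}
For $n\geq0$, let
\[\tau(n)=\left\lfloor\frac{(n-1)^2+4}{8}\right\rfloor.\]
\begin{enumerate}
    \item If a graph $G$ has $n$ vertices and $3j$ edges, where $j>\tau(n)$, then $D(G)$ is divisible by $2^{\lceil(j-\tau(n))/2\rceil}$.
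    \item Some graph $G$ with $n$ vertices and $3\tau(n)$ edges has $D(G)=1$.
\end{enumerate}
\end{theorem}

The divisibility condition used to prove part (1) is modeled on one in the work of Gao and Gu \cite{gao2021arithmetic} on weighted Catalan numbers, which builds on that of Postnikov and Sagan \cite{postnikov2007power}. They consider the class of functions whose $n$th differences are divisible by $2^n$, use the product rule to show that their recursion stays inside the class, and reduce to smaller trees. We impose a growing divisibility condition of the same kind on the derivatives of $e^{\omega_n}$. The product rule again makes the condition stable, and it allows changes of variables that preserve $\omega_n$ only modulo $2$. Two such changes reduce the problem from $n$ vertices to $n-4$.

We will use the following properties of $\tau$, which are immediate from its definition:
\begin{gather}
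\tau(0)=\tau(1)=\tau(2)=0,\qquad \tau(3)=1,\qquad \tau(n)=\tau(n-4)+n-3\quad(n\geq4),\label{eq:taurec}\\
\tau(2m)=\binom m2,\qquad \tau(2m+1)=\left\lceil\frac{m^2}{2}\right\rceil.\label{eq:tauvalues}
\end{gather}

\subsection{Zero-sum triples}\label{subsec:zerosum}

We start with the graphs needed for part (2). A \textit{zero-sum triple} is a set of three distinct integers with sum $0$. Two elements of such a triple determine the third, so distinct zero-sum triples are edge-disjoint triangles. The next proof uses a standard sum-of-squares device, familiar from Strassen's degeneration of matrix multiplication \cite{strassen1987relative}.

\begin{lemma}\label{lem:unique}
If $G$ is the union of a finite family of zero-sum triples, then $D(G)=1$.
\end{lemma}
\begin{proof}
Give the edge $ab$ the weight $\frac12(a^2+b^2)+2ab$. The edges of a triangle $\{a,b,c\}$ then have total weight $(a+b+c)^2$. The given family shows that $G$ has total weight $0$. Hence every triangle in every decomposition of $G$ has weight $0$ and is a zero-sum triple. Each edge lies in only one zero-sum triple, so the decomposition is the given one.
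\end{proof}

\begin{lemma}\label{lem:count}
The set $\{-m,\dotsc,m\}$ contains $\tau(2m+1)$ zero-sum triples, of which $m$ contain $0$. For $m\geq1$, the set $\{-m+1,\dotsc,m\}$ contains $\tau(2m)$ zero-sum triples.
\end{lemma}
\begin{proof}
The triples containing $0$ are $\{-a,0,a\}$ for $1\leq a\leq m$. The others are $\pm\{a,b,-a-b\}$ with $0<a<b$ and $a+b\leq m$, and there are $\lfloor(m-1)^2/4\rfloor$ such pairs $(a,b)$. The total is $m+2\lfloor(m-1)^2/4\rfloor=\lceil m^2/2\rceil$. Exactly $1+\lfloor(m-1)/2\rfloor$ of the triples contain $-m$, and removing them leaves $\binom m2$. Now compare with \eqref{eq:tauvalues}.
\end{proof}

\subsection{The classes $\F_s$}\label{subsec:classes}

Let $R$ be a commutative ring whose additive group is torsion-free, and let $\a$ be an ideal of $R$ containing $2$. We set $\a^e=R$ for $e\leq0$. Given finitely many variables $z=(z_1,\dotsc,z_N)$, let $\Gamma\subset(R\otimes\Q)[z]$ be the free $R$-module with basis
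\[\frac{z^\alpha}{\alpha!}=\prod_i\frac{z_i^{\alpha_i}}{\alpha_i!},\qquad \alpha\in\Z_{\geq0}^N.\]
This is the usual algebra of divided powers. A polynomial lies in $\a^e\Gamma$ if and only if all of its partial derivatives at the origin lie in $\a^e$. By the product rule, $\Gamma$ is a ring containing $R[z]$.

Let $\Gamma^+$ consist of the elements of $\Gamma$ with no constant term, and for $f\in\Gamma^+$ write $f^{[j]}=f^j/j!$. Then $f^{[j]}\in\Gamma$, because
\[\partial_{i_1}\dotsm\partial_{i_m}f^{[j]}(0)=\sum_{\pi}\prod_{B\in\pi}\Big(\prod_{h\in B}\partial_{i_h}\Big)f(0),\]
where $\pi$ runs over the partitions of $\{1,\dotsc,m\}$ into $j$ nonempty parts. We write $f\equiv g$ when $f-g\in\a\Gamma^+$. For example, $f^2=2f^{[2]}\equiv0$ and $f^3/3=2f^{[3]}\equiv0$ for all $f\in\Gamma^+$.

\begin{definition}\label{def:F}
For an integer $s\geq0$, let $\F_s=\F_s(R,\a)$ be the set of all $f\in\Gamma^+$ such that
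\[f^{[j]}\in\a^{\lceil(j-s)/2\rceil}\,\Gamma\qquad\text{for every }j\geq0.\]
When $R=\Z$ and $\a=2\Z$, we denote this set by $\F_s(\Z)$.
\end{definition}

For a cubic form $f$, membership in $\F_s(\Z)$ says that the derivatives of $e^f$ of order $3j$ at the origin are divisible by $2^{\lceil(j-s)/2\rceil}$ whenever $j>s$. By Proposition~\ref{prop:genfunc}, part (1) of Theorem~\ref{thm:main} will follow from $\omega_n\in\F_{\tau(n)}(\Z)$.

\begin{lemma}\label{lem:closure}
The classes $\F_s$ have the following properties.
\begin{enumerate}
    \item If $f\in\F_s$ and $g\in\F_t$, then $f+g\in\F_{s+t}$.
    \item If $f\in\F_s$ and $g\equiv f$, then $g\in\F_s$.
    \item If $f,g\in\Gamma^+$, then $fg\in\F_1$.
    \item If $f$ lies in $\F_s(R,\a)$ or in $\F_s(\Z)$, then any polynomial obtained from $f$ by substituting linear forms over $R$ for the variables lies in $\F_s(R,\a)$.
\end{enumerate}
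\end{lemma}
\begin{proof}
The product rule $e^{f+g}=e^fe^g$ gives $(f+g)^{[j]}=\sum_if^{[i]}g^{[j-i]}$, and (1) follows from
\[\left\lceil\frac{i-s}{2}\right\rceil+\left\lceil\frac{j-i-t}{2}\right\rceil\geq\left\lceil\frac{j-s-t}{2}\right\rceil.\]
If $c\in\a$ and $h\in\Gamma^+$, then $(ch)^{[j]}=c^jh^{[j]}\in\a^j\Gamma$, so $ch\in\F_0$. Every element of $\a\Gamma^+$ is a sum of such terms, so (2) follows from (1). For (3), we have $(fg)^{[j]}=j!\,f^{[j]}g^{[j]}$, and $j!$ is divisible by $2^{\lfloor j/2\rfloor}=2^{\lceil(j-1)/2\rceil}$. Finally, a linear substitution sends $z^\alpha/\alpha!$ to a product of divided powers of linear forms, which lies in $\Gamma$. Together with $2\in\a$, this proves (4).
\end{proof}

Parts (1) and (3) show that a sum of $k$ products lies in $\F_k$. Our task is therefore to write polynomials as short sums of products, much as one does when bounding slice rank \cite{tao2016symmetric}. The next lemma makes this easier. It lets us treat some of the variables as scalars, and even assume that the sum of their squares vanishes.

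Let $w\geq2$, let $y=(y_1,\dotsc,y_w)^\T$ be a vector of variables, and put
\begin{equation}\label{eq:ring}
q_i=y_1^2+\dotsb+y_i^2,\qquad R_w=\Z[y_1,\dotsc,y_w]\left[\frac{1}{q_1\dotsm q_{w-1}}\right],\qquad \a_w=(2,q_w)\subset R_w.
\end{equation}

\begin{lemma}\label{lem:freeze}
Let $f=f_0+y_1f_1+\dotsb+y_wf_w$, where $f_0,\dotsc,f_w$ are elements of $\Gamma^+$ over $\Z$ in other variables $z$. Suppose that $f$ lies in $\F_s(R_w,\a_w)$ as a polynomial in $z$. Then $f$ lies in $\F_s(\Z)$ as a polynomial in $y$ and $z$.
\end{lemma}
\begin{proof}
Fix $j>s$ and let $e=\lceil(j-s)/2\rceil$. Since $f$ lies in $\Gamma^+$ over the ring $\Z[y]$, we can write
\[f^{[j]}=\sum_\alpha c_\alpha(y)\frac{z^\alpha}{\alpha!}\qquad\text{with }c_\alpha\in\Z[y].\]
Let $\mathfrak b$ be the ideal of $\Z[y]$ generated by $2$ and $q_w$. By hypothesis $c_\alpha\in\a_w^e$, so $hc_\alpha\in\mathfrak b^e$ for some power $h$ of $q_1\dotsm q_{w-1}$.

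We claim that $h$ can be cancelled. Let $B=\Z[y_1,\dotsc,y_{w-1}]$. As $q_w$ is monic of degree $2$ in $y_w$, the ring $\Z[y]$ is a free $B$-module with basis $q_w^i,\ y_wq_w^i$ for $i\geq0$. An element lies in $\mathfrak b^e$ exactly when, for each $i<e$, its coordinates at $q_w^i$ and $y_wq_w^i$ are divisible by $2^{e-i}$. The element $h\in B$ is nonzero in the integral domain $B/2B$, so multiplication by $h$ does not change the power of $2$ dividing an element of $B$. Thus $c_\alpha\in\mathfrak b^e$.

Now regard the $y_a$ as variables of $\Gamma$ over $\Z$. Then $\Z[y]\subset\Gamma$ and $q_w=2\sum_ay_a^{[2]}\in2\Gamma$. Hence $\mathfrak b^e\subset2^e\Gamma$, and so $f^{[j]}\in2^e\Gamma$.
\end{proof}

\subsection{Splitting off two vertices}\label{subsec:split}

Both changes of variables in the proof come from the following computation. We write $I$ for the identity matrix and $e_1,e_2,\dotsc$ for the standard column vectors.

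\begin{lemma}\label{lem:split}
Suppose that vectors $p,r,m_1,\dotsc,m_k\in R^n$ and scalars $u,u_1,\dotsc,u_k\in R$ satisfy
\begin{equation}\label{eq:frame}
I\equiv u\,pp^\T+pr^\T+rp^\T+\sum_{i=1}^ku_im_im_i^\T\pmod{\a}
\end{equation}
entry by entry. Define linear forms in the variables $\theta_{ab}$ by
\[\delta=p^\T\Theta r,\qquad\lambda_i=m_i^\T\Theta p,\qquad\mu_i=m_i^\T\Theta r,\qquad\psi_{il}=m_i^\T\Theta m_l\quad(i\neq l).\]
Then
\begin{equation}\label{eq:split}
\omega_n\equiv\sum_{h<i<l}u_hu_iu_l\,\psi_{hi}\psi_{il}\psi_{lh}+\sum_{i=1}^ku_i\lambda_i\Big(\delta\mu_i+\sum_{l\neq i}u_l\psi_{il}\mu_l+u\sum_{l>i}u_l\psi_{il}\lambda_l\Big).
\end{equation}
\end{lemma}
\begin{proof}
Let $A$ be any symmetric matrix of linear forms over $R$, and let $N$ be a symmetric matrix over $R$ of the same size. The third derivative of $\frac16\tr(AN)^3$ in directions $X,Y,Z$ is
\[\tr\big(A(X)NA(Y)NA(Z)N\big),\]
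since cyclic invariance and transposition show that all six orderings of $X,Y,Z$ give the same trace. Therefore $\frac16\tr(AN)^3$ lies in $\Gamma^+$, and its class modulo $\a\Gamma^+$ depends only on $N$ and the coefficients of $A$ modulo $\a$.

Let $g$ be the matrix with columns $p,r,m_1,\dotsc,m_k$, and put
\[N=\begin{pmatrix}N_0&0\\0&U\end{pmatrix},\qquad N_0=\begin{pmatrix}u&1\\1&0\end{pmatrix},\qquad U=\operatorname{diag}(u_1,\dotsc,u_k).\]
Condition \eqref{eq:frame} says that $I\equiv gNg^\T$, so
\[\omega_n\equiv\tfrac16\tr(\Theta gNg^\T)^3=\tfrac16\tr(g^\T\Theta g\,N)^3.\]
The diagonal entries of $g^\T\Theta g$ are multiples of $2$, so we may replace them by $0$. This turns $g^\T\Theta g$ into
\[A=\begin{pmatrix}P&Q\\Q^\T&\Psi\end{pmatrix},\qquad P=\begin{pmatrix}0&\delta\\\delta&0\end{pmatrix},\qquad Q=\begin{pmatrix}\lambda_1&\dotsm&\lambda_k\\\mu_1&\dotsm&\mu_k\end{pmatrix},\]
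where $\Psi=(\psi_{il})$ has zero diagonal. Multiplying by blocks gives
\[\tfrac16\tr(AN)^3=\tfrac16\tr(PN_0)^3+\tfrac12\tr(N_0PN_0\,QUQ^\T)+\tfrac12\tr(N_0\,QU\Psi UQ^\T)+\tfrac16\tr(\Psi U)^3.\]
The first term is $\delta^3/3\equiv0$. Since $N_0PN_0=\delta\left(\begin{smallmatrix}2u&1\\1&0\end{smallmatrix}\right)$, the second term is
\[u\delta\sum_iu_i\lambda_i^2+\delta\sum_iu_i\lambda_i\mu_i\equiv\delta\sum_iu_i\lambda_i\mu_i.\]
The third term is
\[u\sum_{i<l}u_iu_l\lambda_i\psi_{il}\lambda_l+\sum_{i\neq l}u_iu_l\lambda_i\psi_{il}\mu_l,\]
and the fourth is the first sum in \eqref{eq:split}.
\end{proof}

The weights $u_i$ in that first sum cause no difficulty.

\begin{lemma}\label{lem:weights}
If $\omega_k\in\F_s(\Z)$, then the first sum in \eqref{eq:split} lies in $\F_s(R,\a)$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:closure}(4), we may treat the $\psi_{il}$ as independent variables. A monomial in these variables is a multigraph on $k$ vertices. In any expression of this monomial as a product of triangles, the number of triangles at a vertex $i$ is half of its degree $d_i$. The weights therefore multiply the coefficient of the monomial in $\omega_k^{[j]}$ by $\prod_iu_i^{d_i/2}\in R$, and divisibility is preserved.
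\end{proof}

To apply Lemma~\ref{lem:split} over the ring \eqref{eq:ring}, we need an identity of the form \eqref{eq:frame} with $p=y$. It comes from Gram--Schmidt orthogonalization.

\begin{lemma}\label{lem:frame}
Let $w\geq2$. There are $r,m_1,\dotsc,m_{w-2}\in R_w^w$ and $u,u_1,\dotsc,u_{w-2}\in R_w$ such that $m_i^\T y=0$ for all $i$ and
\begin{equation}\label{eq:yframe}
I\equiv u\,yy^\T+yr^\T+ry^\T+\sum_{i=1}^{w-2}u_im_im_i^\T\pmod{\a_w}.
\end{equation}
\end{lemma}
\begin{proof}
Let $p_i=y_1e_1+\dotsb+y_ie_i$. For $1\leq i\leq w-2$, put
\[m_i=y_{i+1}p_i-q_ie_{i+1},\qquad u_i=\frac{1}{q_iq_{i+1}}.\]
Then $m_i^\T y=y_{i+1}q_i-q_iy_{i+1}=0$, and direct expansion shows that
\[\frac{p_ip_i^\T}{q_i}+e_{i+1}e_{i+1}^\T=\frac{p_{i+1}p_{i+1}^\T}{q_{i+1}}+u_im_im_i^\T.\]
We add these identities and use $p_1p_1^\T/q_1=e_1e_1^\T$. With $u=1/q_{w-1}$, the result is
\[I=u\,p_{w-1}p_{w-1}^\T+e_we_w^\T+\sum_{i=1}^{w-2}u_im_im_i^\T.\]
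Substitute $p_{w-1}=y-y_we_w$ and set $r=-uy_we_w$. The first two terms become
\[u\,yy^\T+yr^\T+ry^\T+(uy_w^2+1)e_we_w^\T,\]
and $uy_w^2+1=uq_w\in\a_w$.
\end{proof}

\subsection{Proof of the main theorem}\label{subsec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (2) follows from Lemmas~\ref{lem:unique} and~\ref{lem:count}. For part (1), we show by induction on $n$ that
\[\omega_n\in\F_{\tau(n)}(\Z).\]
This suffices because, by Proposition~\ref{prop:genfunc}, the number $D(G)$ is a partial derivative of $\omega_n^{[j]}$ at the origin. For $n\leq2$ we have $\omega_n=0$, and $\omega_3\in\F_1(\Z)$ by Lemma~\ref{lem:closure}(3). Now let $n\geq4$, and put $w=n-2$.

We first apply Lemma~\ref{lem:split} over $\Z$, with $\a=2\Z$ and $k=w$. Take $u=0$, all $u_i=1$, and
\[p=e_1+e_2,\qquad r=e_1+e_3,\qquad m_1=e_1+e_2+e_3,\qquad m_i=e_{i+2}\quad(2\leq i\leq w).\]
Condition \eqref{eq:frame} holds, since the upper left $3\times3$ block of $pr^\T+rp^\T+m_1m_1^\T$ has diagonal $3,1,1$ and all other entries $2$. The lemma gives
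\[\omega_n\equiv\omega_w(\Psi)+\lambda^\T(\Psi+\delta I)\mu.\]
By parts (2) and (4) of Lemma~\ref{lem:closure}, it is now enough to prove that
\[f=\omega_w(\Theta)+x^\T Ay,\qquad\text{where }A=\Theta+dI,\]
lies in $\F_{\tau(n)}(\Z)$. Here $\Theta$ has size $w$, and its entries above the diagonal, the scalar $d$, and the coordinates of the vectors $x$ and $y$ are independent variables.

By Lemma~\ref{lem:freeze}, we may regard $y$ as a vector of scalars and prove instead that $f\in\F_{\tau(n)}(R_w,\a_w)$, as a polynomial in $\Theta$, $d$ and $x$. From here on, congruences are taken over $(R_w,\a_w)$, and $r,m_i,u,u_i$ denote the data of Lemma~\ref{lem:frame}. A second application of Lemma~\ref{lem:split}, with $p=y$ and $k=w-2$, gives
\begin{equation}\label{eq:part1}
\omega_w(\Theta)\equiv f'+\sum_{i=1}^{w-2}\lambda_iQ_i,\qquad\lambda_i=m_i^\T\Theta y,
\end{equation}
where $f'$ is the first sum in \eqref{eq:split} and each $Q_i$ lies in $\Gamma^+$. By the inductive hypothesis and Lemma~\ref{lem:weights}, we have $f'\in\F_{\tau(n-4)}$.

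The remaining part of $f$ can be expressed using the same linear forms $\lambda_i$. Inserting \eqref{eq:yframe} between $x^\T$ and $Ay$ gives
\[x^\T Ay\equiv(u\,x^\T y+x^\T r)(y^\T Ay)+(x^\T y)(r^\T Ay)+\sum_{i=1}^{w-2}u_i(x^\T m_i)(m_i^\T Ay).\]
The first product can be dropped, because
\[y^\T Ay=2\sum_{a<b}y_ay_b\theta_{ab}+q_wd\equiv0.\]
In the last sum, $m_i^\T Ay=\lambda_i+d\,m_i^\T y=\lambda_i$. Adding \eqref{eq:part1}, we obtain
\[f\equiv f'+(x^\T y)(r^\T Ay)+\sum_{i=1}^{w-2}\lambda_i\big(Q_i+u_i\,x^\T m_i\big).\]
The right side is $f'$ plus $w-1=n-3$ products, each having two factors in $\Gamma^+$. Lemma~\ref{lem:closure} places $f$ in $\F_s$ with $s=\tau(n-4)+n-3$, and this equals $\tau(n)$ by \eqref{eq:taurec}.
\end{proof}

\begin{example}
We have $\tau(7)=5$. The graph $K_7$ has $j=7$ and $30$ decompositions, and removing the edges of one triangle leaves a graph with $j=6$ and $6$ decompositions. In both cases Theorem~\ref{thm:main} gives the exact power of $2$. For $j=5$, the complement of a $6$-cycle in $K_7$ has just one decomposition.
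\end{example}

A \textit{trade} is a nonempty family of edge-disjoint triangles whose union has another triangle decomposition, sharing no triangle with the first. The shaded triangles of Figure~\ref{fig:octahedron} form a trade. A family of edge-disjoint triangles contains no trade exactly when its union $G$ has $D(G)=1$, so the theorem solves the following extremal problem.

\begin{corollary}\label{cor:trade}
The largest family of edge-disjoint triangles on $n$ vertices that contains no trade has exactly $\tau(n)$ members.
\end{corollary}

\section{Generalizations to directed graphs}\label{sec:directed}

In this section, a directed graph may have loops and pairs of opposite arcs, but no repeated arcs. A \textit{directed triangle} is a set of three distinct arcs that form a closed walk. It is either a directed $3$-cycle or a loop together with a directed $2$-cycle through the same vertex. Let $\vec D(G)$ be the number of partitions of the arcs of $G$ into directed triangles.

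\begin{theorem}\label{thm:directed}
If a directed graph $G$ has $n$ vertices and $3j$ arcs, where $j>\lfloor n^2/4\rfloor$, then $\vec D(G)$ is divisible by $2^{\lceil(j-\lfloor n^2/4\rfloor)/2\rceil}$.
\end{theorem}

The argument follows that of Section~\ref{sec:thm}, and is shorter because the relevant cubic form is invariant under all conjugations.

\begin{proof}
Let $X=(X_{ab})$ be an $n\times n$ matrix of independent variables, and put $\eta_n(X)=\frac13\tr X^3$. This polynomial is the sum of the monomials of all directed triangles and of the terms $X_{aa}^3/3$. Thus $\eta_n\in\Gamma^+$, and $\vec D(G)$ is the coefficient of $\prod_{ab\in E(G)}X_{ab}$ in $\eta_n^{[j]}$. We prove by induction that $\eta_n\in\F_{\lfloor n^2/4\rfloor}(\Z)$. For $n\leq1$ we have $\eta_n\equiv0$, and $\eta_2\equiv(X_{11}+X_{22})X_{12}X_{21}$ is congruent to a single product.

Let $n\geq3$ and $w=n-1$. Separating the first row and column gives
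\begin{equation}\label{eq:block}
\eta_n\begin{pmatrix}d&x^\T\\y&X'\end{pmatrix}=\eta_w(X')+x^\T(X'+dI)y+\frac{d^3}{3}.
\end{equation}
The last term is congruent to $0$. Let $f$ be the sum of the other two. By Lemma~\ref{lem:freeze}, we may study $f$ over $(R_w,\a_w)$, with $y$ a vector of scalars. The matrix $g$ with columns $y,e_2,\dotsc,e_w$ is invertible over $R_w$, since its determinant $y_1$ is a unit. Define linear forms by
\[g^{-1}X'g=\begin{pmatrix}\delta&\mu^\T\\\lambda&Y\end{pmatrix},\qquad x^\T g=\begin{pmatrix}\xi_0&\xi^\T\end{pmatrix},\]
where $\lambda,\mu,\xi$ have length $w-1$. Since $y=ge_1$, we have
\[x^\T(X'+dI)y=\xi_0(\delta+d)+\xi^\T\lambda.\]
Applying \eqref{eq:block} to $\eta_w(X')=\eta_w(g^{-1}X'g)$ now gives
\[f\equiv\eta_{n-2}(Y)+\xi_0(\delta+d)+\big(\mu^\T(Y+\delta I)+\xi^\T\big)\lambda.\]
The right side is $\eta_{n-2}(Y)$ plus $w=n-1$ products. As $\lfloor(n-2)^2/4\rfloor+n-1=\lfloor n^2/4\rfloor$, Lemma~\ref{lem:closure} completes the induction.
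\end{proof}

\begin{remark}\label{rem:directed}
The proof of Lemma~\ref{lem:unique} applies without change to directed triangles $a\to b\to c\to a$ with $a+b+c=0$. On the vertex set $\{-m,\dotsc,m\}$ there are $2\lceil m^2/2\rceil$ of these with no loop and $2\lfloor m/2\rfloor$ with a loop, for a total of $m^2+m$. Hence the threshold in Theorem~\ref{thm:directed} is exact for every odd $n=2m+1$.
\end{remark}

\section{Defining sets of triple systems}\label{sec:defining}

We now return to the problem of the introduction. Section~\ref{subsec:lower} derives the lower bound on $\sds(v)$, Section~\ref{subsec:upper} gives a construction that nearly matches it, and Section~\ref{subsec:questions} lists what remains open.

\subsection{Counting completions}\label{subsec:lower}

A \textit{partial Steiner triple system} is a family of triples in which no pair occurs twice. A \textit{completion} is a Steiner triple system on the same points that contains it.

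\begin{theorem}\label{thm:completions}
Let $v$ be admissible, and let $S$ be a partial Steiner triple system on $v$ points with fewer than $(v-3)(v+5)/24$ blocks. Then the number of completions of $S$ is divisible by $2^e$, where
\[e=\left\lceil\frac{(v-3)(v+5)}{48}-\frac{|S|}{2}\right\rceil\geq1.\]
\end{theorem}
\begin{proof}
The graph of uncovered pairs has $v$ vertices and $3j$ edges, where $j=v(v-1)/6-|S|$. We have
\[j-\tau(v)\geq\frac{v(v-1)}{6}-\frac{(v-1)^2+4}{8}-|S|=\frac{(v-3)(v+5)}{24}-|S|>0,\]
so Theorem~\ref{thm:main} applies.
\end{proof}

A defining set has exactly one completion. Since $(v-3)(v+5)>v(v-1)$ for $v>5$, we obtain the lower bound.

\begin{corollary}\label{cor:lower}
Every defining set of a Steiner triple system of order $v$ has at least $(v-3)(v+5)/24$ blocks. For $v\geq7$, this is more than a quarter of all the blocks.
\end{corollary}

\begin{example}
For $v=7,9,13,15$, the corollary gives $\sds(v)\geq2,4,8,10$. The known values are $3,4,8,11$ (see \cite{donovan2003defining}), so the bound is attained for $v=9$ and $v=13$.
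\end{example}

Taking $S$ to be empty gives a statement about the total number of systems.

\begin{corollary}\label{cor:count}
For admissible $v\geq7$, the number of Steiner triple systems on $v$ labeled points is divisible by $2^{\lceil(v-3)(v+5)/48\rceil}$.
\end{corollary}

By comparison, grouping the systems into isomorphism classes produces classes whose sizes divide $v!$, which can account for no more than a factor of $2^{v-1}$.

\subsection{Systems with small defining sets}\label{subsec:upper}

For the upper bound we need a system that contains almost all of the zero-sum triples of Lemma~\ref{lem:count}. A construction of Wilson \cite{wilson1974partitions} (see also \cite{lindner2009design}) provides one, and we include the short verification.

\begin{lemma}\label{lem:wilson}
Let $v\geq7$ be admissible and let $n=v-2$. There is a Steiner triple system on $(\Z/n\Z\setminus\{0\})\cup\{\infty_1,\infty_2,\infty_3\}$ in which any three distinct nonzero residues with sum $0$ form a block.
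\end{lemma}
\begin{proof}
The prescribed blocks are edge-disjoint. The pairs of nonzero residues that they leave uncovered are those of the forms $\{x,-x\}$ and $\{x,-2x\}$. Since $n$ is coprime to $6$, these pairs form a cubic graph $H$, in which $x$ is adjacent to $-x$, $-2x$ and $-x/2$.

The edges $\{x,-2x\}$ form disjoint cycles of length at least $3$, and negation permutes these cycles. If negation fixes a cycle, that cycle is a Hamilton cycle of its component of $H$. If negation exchanges two cycles, their component is a prism, which also has a Hamilton cycle. A cubic graph has an even number of vertices, so in each component we can color a Hamilton cycle alternately with colors $1$ and $2$ and give the remaining edges color $3$. This splits $H$ into three perfect matchings. We finish by adding the block $\{x,y,\infty_i\}$ for each edge $xy$ of color $i$, and the block $\{\infty_1,\infty_2,\infty_3\}$.
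\end{proof}

\begin{theorem}\label{thm:sds}
For every admissible $v\geq7$,
\[\frac{(v-3)(v+5)}{24}\leq\sds(v)\leq\frac{(v-3)(v+5)}{24}+v-2.\]
In particular, the smallest proportion of blocks that can define a Steiner triple system of order $v$ tends to $1/4$.
\end{theorem}
\begin{proof}
The first inequality is Corollary~\ref{cor:lower}. For the second, write $v-2=2m+1$, take the system of Lemma~\ref{lem:wilson}, and represent residues by the integers $-m,\dotsc,m$. Let $Z$ be the family of zero-sum triples of nonzero integers in this range. All of them are blocks. By Lemma~\ref{lem:unique}, they form the only triangle decomposition of their union, so the blocks outside $Z$ form a defining set. By Lemma~\ref{lem:count},
\[|Z|=\left\lceil\frac{m^2}{2}\right\rceil-m\geq\frac{m(m-2)}{2}=\frac{(v-3)(v-7)}{8}.\]
The defining set therefore has at most
\[\frac{v(v-1)}{6}-\frac{(v-3)(v-7)}{8}=\frac{v^2+26v-63}{24}=\frac{(v-3)(v+5)}{24}+v-2\]
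blocks.
\end{proof}

The same proportion appears in the directed setting. A \textit{Mendelsohn triple system} of order $v$ is a partition of the arcs of the complete loopless directed graph on $v$ vertices into $v(v-1)/3$ directed $3$-cycles. Its defining sets are defined as before.

\begin{corollary}
Every defining set of a Mendelsohn triple system of order $v$ has at least $v(v-4)/12$ blocks. For $v\equiv1,3\pmod6$ with $v\geq7$, some such system has a defining set with at most $(v^2+26v-63)/12$ blocks.
\end{corollary}
\begin{proof}
By Theorem~\ref{thm:directed}, at most $v^2/4$ blocks lie outside a defining set, and $v(v-1)/3-v^2/4=v(v-4)/12$. For the construction, take both orientations of each block of the system used in Theorem~\ref{thm:sds}. By Remark~\ref{rem:directed}, the cycles that do not come from $Z$ form a defining set.
\end{proof}

\subsection{Further questions}\label{subsec:questions}

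Although the threshold $\tau(n)$ is exact for graphs, we have not determined $\sds(v)$ exactly. The reason is that the complement of an extremal graph need not have a triangle decomposition itself, as the $6$-cycle in $K_7$ shows.

\begin{question}
Is $\sds(v)=\lceil(v-3)(v+5)/24\rceil$ for infinitely many $v$? More generally, what is the linear term of $\sds(v)$?
\end{question}

Corollary~\ref{cor:count} is sharp for $v=7$, but for $v=9$ it gives only the factor $4$ of $840$. A system is specified by naming a third point for each pair, so $D(K_v)\leq v^{v^2/2}$. The exponent of $2$ in $D(K_v)$ therefore lies between constant multiples of $v^2$ and $v^2\log v$.

\begin{question}
Is the exponent of $2$ in $D(K_v)$ asymptotic to $cv^2$ for some constant $c$, as $v$ runs over the admissible orders?
\end{question}

Finally, our proof depends on the fact that triangles are counted by the trace of a matrix power. We know of no similar description for larger complete graphs.

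\begin{question}
For fixed $k\geq4$ and large $v$, what is the smallest proportion of blocks that can define a Steiner system $S(2,k,v)$?
\end{question}

\end{document}
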